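\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\P}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\mathfrak{comp}}
\newcommand{\cc}{\mathfrak{cc}}
\newcommand{\Hyp}{\mathfrak{H}}
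\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\title[Coherent systems of companionships and conjunctions]{Homotopy coherent systems of companionships and conjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Ruit's coherence theorems for companionships and conjunctions from double Segal spaces to $d$-uple Segal spaces, and from a single companionship to arbitrary systems of companionships and conjunctions. Systems of any given shape are shown to be the same as functors out of an explicit multisimplicial space of labelled smooth hypersurfaces in cubes. This requires no completeness or dualizability assumption on the target. As applications, we identify the free-living double Segal space on every graph of companionships and conjunctions between two objects, and the free-living arrow with companions and conjoints in all directions. The latter is discrete for $d=2$, but not for any larger $d$.
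\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $d$-uple Segal space is a higher categorical structure with $d$ directions of arrows, whose cells are cubes that compose in each direction. For $d=2$ these are the double Segal spaces, which include the double $\infty$-categories. Larger values of $d$ occur in the construction of higher categories of spans \cite{Haugseng} and of bordisms \cite{CS}, and in the study of lax cubes in higher categories \cite{Loubaton,KN}.

\subsection{Companionships and conjunctions}

Companions and conjoints, due to Grandis and Par\'e \cite{GP}, turn a vertical arrow into a horizontal arrow that points forwards or backwards. Ruit \cite{Ruit} proved that they are automatically coherent, as Riehl and Verity \cite{RV} had done for adjunctions. Write $\comp$ for the double Segal space of monotone maps $[n]\times[m]\to[1]$. Ruit showed that a companionship unit has a contractible space of extensions to $\comp$. Under a local completeness assumption, the same holds for a vertical arrow that has a companion.

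Loubaton and Ruit \cite{LR}, building on \cite{Loubaton}, have since replaced the arrow by an $(\infty,2)$-category: the squares construction freely adds companions. Their theorem concerns two directions and companions alone. Adjoints have been freely added in $(\infty,2)$-categories by Riva--Rovelli \cite{RR} and Abell\'an \cite{Abellan}. In the strict setting, Clarke, Scherer and Zeilberger \cite{CSZ} describe the double category obtained from a category by adding both companions and conjoints.

In this paper we allow any number of directions and any combination of companions and conjoints. If each direction is used with only one sign, the free-living object remains discrete. Once companions and conjoints are mixed, it is in general a moduli space of smooth manifolds.

\subsection{Companionships in several directions}

Let $\Sigma=\{-,0,+\}$, ordered by $0<-$ and $0<+$. For $\sigma\in\Sigma^d$, let $\comp_\sigma$ be the $d$-uple Segal space of maps
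\[ [n_1]\times\dots\times[n_d]\to[1] \]
that are weakly increasing, weakly decreasing or constant in the $i$-th variable, according to whether $\sigma_i$ is $+$, $-$ or $0$. Thus $\comp_{(+,+)}$ and $\comp_{(-,+)}$ are the free-living companionship and conjunction. We call the last direction vertical. Both of Ruit's theorems extend to every $d$:

\begin{thmintro}\label{A}
Let $\P$ be a $d$-uple Segal space.
\begin{enumerate}
\item Let $L_d\subset\comp_{(+,\dots,+)}$ be generated by the cube $\min(x_1,\dots,x_d)$. Then the restriction $\map(\comp_{(+,\dots,+)},\P)\to\map(L_d,\P)$ is a monomorphism.
\item If $\P$ is vertically locally complete and $\sigma_d=+$, then the restriction from $\map(\comp_\sigma,\P)$ to the space of vertical arrows of $\P$ is a monomorphism.
\end{enumerate}
In both cases, the image is described by finitely many conditions on companionships and conjunctions in double Segal spaces.
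\end{thmintro}

\noindent The images are given in Theorems \ref{thm.unit} and \ref{thm.arrow}.

\subsection{Systems and hypersurfaces}

The spaces $C_\P(\sigma)=\map(\comp_\sigma,\P)$ form a presheaf on $\Sigma^d$. For any presheaf $K$ on $\Sigma^d$, we call a map $K\to C_\P$ a \emph{system of shape $K$} in $\P$. Examples are an arrow with both a companion and a conjoint, a string of iterated companions and conjoints, and such a string that closes up into a cycle.

Every shape can be presented by a topological space $B$ with a continuous map $s:B\to\Sigma^d$, in the sense that it is equivalent to $K_B(\sigma)=\{b: s(b)\geq\sigma\}$. We let $\Hyp(B)$ be the multisimplicial space whose points consist of:
\begin{itemize}
\item a smooth function $f:\R^d\to\R$,
\item a continuous map $\ell:\R^d\to B$ with $s\circ\ell=\sgn\nabla f$,
\item a rectangular grid, on all of whose faces $0$ is a regular value of $f$.
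\end{itemize}
One should picture the hypersurface $f=0$, labelled by $\ell$ and cut up by the grid. Our main result says that a system determines a value for each such picture, coherently with respect to all gluings and families, and uniquely so.

\begin{thmintro}\label{B}
For every $B\to\Sigma^d$ and every $d$-uple Segal space $\P$, there is a natural equivalence
\[ \map(\Hyp(B),\P)\simeq\map(K_B,C_\P). \]
\end{thmintro}

\noindent This is Theorem \ref{thm.main}. Graphical calculi of this kind for strict structures appear in the work of Myers \cite{Myers} and Dorn \cite{Dorn}.

\subsection{An application to free-living objects}

Whenever $\Hyp(B)$ satisfies the Segal conditions, Theorem \ref{B} computes the free-living system of shape $K_B$ level-wise. Let $\cc_d$ be the multisimplicial space of smooth functions $f:\R^d\to\R$ with $\partial_df>0$, together with a grid as above.

\begin{thmintro}\label{C}
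The object $\cc_d$ is a $d$-uple Segal space. If $\P$ is vertically locally complete, then restriction to the generating vertical arrow identifies $\map(\cc_d,\P)$ with the space of vertical arrows that are accompanied, i.e.\ that have companions and conjoints in all other directions in the sense of Definition \ref{def.accompanied}. The object $\cc_2$ is level-wise discrete, $\cc_3$ is not, and for $d\geq4$ some level of $\cc_d$ has infinitely many non-zero homotopy groups.
\end{thmintro}

\begin{thmintro}\label{D}
The free-living system of shape $K$ is given level-wise by $\Hyp(B)$, for an explicit $B$, in the following cases:
\begin{enumerate}
\item $d=2$ and $K$ is any graph of companionships and conjunctions between two objects,
\item $d$ is arbitrary, $K(0)$ is a point, and $K$ is locally constant on $\Sigma^d\setminus\{0\}$.
\end{enumerate}
In particular, framed hypersurfaces in cubes form the free-living arrow all of whose iterated companions and conjoints are accompanied.
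\end{thmintro}

\noindent These statements are proved in Theorems \ref{thm.segal}, \ref{thm.cc} and \ref{thm.iterated}. The analogue of (1) for $d=3$ is false, by Example \ref{ex.nonsegal}; in general one has to pass to the Segal completion of $\Hyp(B)$.

The last assertion is a cubical analogue, in codimension one, of the tangle hypothesis \cite{BD,LurieTFT}. We make no claim about the globular tangle hypothesis or about higher codimension. Nor do we reprove the theorem of \cite{LR} for general $(\infty,2)$-categories.

\subsection*{Conventions}
\begin{itemize}
\item Topological spaces are viewed as $\infty$-groupoids through their singular complexes, and equivalences between them are weak homotopy equivalences. Spaces of smooth functions carry the weak $C^\infty$-topology, and spaces of continuous maps the compact-open topology.
\item A poset is topologized by declaring the upward closed subsets to be open. Then $\sgn:\R^d\to\Sigma^d$ is continuous.
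\item For a self-map $\rho$ of $\R^d$ and $\lambda\in[0,1]$, we write $\rho_\lambda=(1-\lambda)\id+\lambda\rho$.
\end{itemize}

\section{Preliminaries on multiple Segal spaces}

\subsection{Segal equivalences}

\begin{definition}
A \emph{$d$-uple Segal space} is a presheaf of spaces on $\Delta^{\times d}$ that satisfies the Segal condition in each variable. A map $A\to A'$ of presheaves is a \emph{Segal equivalence} if $\map(A',\P)\to\map(A,\P)$ is an equivalence for every $d$-uple Segal space $\P$.
\end{definition}

We write $[\n]$ for the presheaf represented by $\n=(n_1,\dots,n_d)$, and $\boxtimes$ for the external product. Setting the first variable of $A$ equal to $m$ gives a $(d-1)$-simplicial space $A_m$. For $d=1$, inner horn inclusions are Segal equivalences \cite[Lemma 3.5]{JT}.

\begin{lemma}\label{lem.levelwise}
Let $u:A\to A'$ be a map of $d$-simplicial spaces.
\begin{enumerate}
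\item Choose some of the variables. If $u$ is a Segal equivalence for all fixed values of these variables, then $u$ is a Segal equivalence.
\item Suppose that $\map(A'_m,\P_k)\to\map(A_m,\P_k)$ is a monomorphism for all $m,k$. Then so is $\map(A',\P)\to\map(A,\P)$, and $\phi$ lies in its image if and only if each $\phi_m:A_m\to\P_m$ extends to $A'_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\map(A,\P)$ is the limit of the spaces $\map(A_m,\P_k)$ over the twisted arrows $[k]\to[m]$, and similarly for other sets of variables. This gives (1). In (2), the space of extensions of $\phi$ is the limit of the spaces of extensions of the composites $A_m\to\P_m\to\P_k$. Each of these is empty or contractible.
\end{proof}

\subsection{Companions and completeness}

Let $f:x\to y$ be a vertical arrow in a double Segal space $\Q$. A \emph{companion} of $f$ is a horizontal arrow $F$ that admits a \emph{unit} and a \emph{counit}
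\[
\begin{tikzcd}
x\ar[r,equal]\ar[d,equal]\ar[dr,phantom,"\eta"] & x\ar[d,"f"]\\ x\ar[r,"F"'] & y
\end{tikzcd}
\qquad
\begin{tikzcd}
x\ar[r,"F"]\ar[d,"f"']\ar[dr,phantom,"\epsilon"] & y\ar[d,equal]\\ y\ar[r,equal] & y
\end{tikzcd}
\]
whose two composites are equivalent to the identity squares of $f$ and $F$. A \emph{conjoint} is a companion after reversal of the horizontal direction. The unit determines the counit up to equivalence: given counits $\epsilon$ and $\epsilon'$, paste $\left(\begin{smallmatrix}\eta&\epsilon\\ \epsilon'&\id\end{smallmatrix}\right)$ by rows and by columns.

As in \cite{Ruit}, we say that $\Hor(\Q)$ is \emph{locally complete} if for all $x,y$ the Segal space of horizontal arrows $x\to y$, and of squares with identity vertical sides, is complete.

\begin{definition}
A $d$-uple Segal space $\P$ is \emph{vertically locally complete} if $\Hor(\Q)$ is locally complete for each $\Q$ obtained from $\P$ by fixing all variables except the last and one other. It is \emph{locally complete} if this holds after every permutation of the directions.
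\end{definition}

The first condition holds, for instance, if all $\P_{n_1,\dots,n_{d-1},\bullet}$ are complete. It passes to each $\P_m$, and it is preserved by reversing directions.

Let $p:X\to Y$ be a map of Segal spaces. An arrow $e$ of $X$ is \emph{$p$-cocartesian} if every lifting problem of $\Lambda^0[2]\to[2]$ against $p$ with first edge $e$ has a contractible space of solutions. This is the usual condition on mapping spaces, so it can be tested after completion, which is fully faithful and essentially surjective \cite{Rezk}. By \cite[Section 2.4.1]{HTT}, the same then holds for $\Lambda^0[m]\to[m]$ with any $m\geq2$, as these horns contain all vertices. Moreover, if $p(e)$ is $q$-cocartesian, then $e$ is $p$-cocartesian if and only if it is $qp$-cocartesian. Directly from the definition, an arrow in a limit of maps is cocartesian if all its components are.

We use the following results of \cite{Ruit}. They are taken from Theorems 4.12 and 4.13 there, and from the transpose of the case $(n,m)=(1,2)$ of Theorem 4.22.

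\begin{theorem}[Ruit]\label{thm.ruit}
Let $\Q$ be a double Segal space.
\begin{enumerate}
\item Every companionship unit in $\Q$ extends to a functor $\comp\to\Q$.
\item If $\Hor(\Q)$ is locally complete, then $\map(\comp,\Q)\to\Q_{0,1}$ is a monomorphism onto the arrows that have a companion.
\item Companionship units are cocartesian for $\Q_{\bullet,1}\to\Q_{\bullet,0}\times\Q_{\bullet,0}$.
\end{enumerate}
\end{theorem}

\section{A subdivision theorem}

This section provides our main tool: a multisimplicial space of pictures cut by grids is generated by arbitrarily small pictures. Encoding composition by cuts is standard for bordism categories \cite{LurieTFT,CS}. The theorem is an elementary relative of the locality theorem of Grady and Pavlov \cite{GradyPavlov}, who also argue on stalks.

\subsection{Grid spaces}

A \emph{grid} of size $\n$ is a tuple $t=(t^1,\dots,t^d)$ of chains $t^i=(t^i_0\leq\dots\leq t^i_{n_i})$ of real numbers, called \emph{cuts}. It is \emph{strict} if all inequalities are strict. Its \emph{box} is $|t|=\prod_i[t^i_0,t^i_{n_i}]$, and its \emph{vertices} are the points $t_v=(t^1_{v_1},\dots,t^d_{v_d})$. Its \emph{open faces} are the products of cuts and of open intervals between consecutive cuts. Grids form a multisimplicial topological space $T$.

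For $D=(D_1,\dots,D_d)\in(\R^r)^d$, we obtain a grid $t^D$ by inserting into each $t^i$ those entries of $D_i$ that lie strictly between $t^i_0$ and $t^i_{n_i}$.

\begin{definition}
A \emph{grid space} over a topological space $\Phi$ is a level-wise open multisimplicial subspace $N\subset\Phi\times T$ with the following property: if $(\phi,t)\in N$ and $r\geq0$, then $(\phi,t^D)\in N$ for almost all $D\in(\R^r)^d$. For an open subset $O\subset\Phi\times\R^d$, we put
\[ N(O)=\{(\phi,t)\in N:\{\phi\}\times|t|\subset O\}. \]
We call $N$ \emph{invariant} if $\mathrm{Diff}^+(\R)^d$ acts continuously on $\Phi$ from the right, in such a way that $(\phi\rho,t)\in N$ if and only if $(\phi,\rho t)\in N$.
\end{definition}

\begin{definition}
A grid $t$ is \emph{transverse} to a smooth function $f$ if for each zero $x\in|t|$ of $f$ there is an $i$ such that $\partial_if(x)\neq0$ and $x_i$ is not a cut of $t^i$.
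\end{definition}

\begin{lemma}\label{lem.transverse}
Let $\Phi\to C^\infty(\R^d)$, $\phi\mapsto f_\phi$, be continuous. The pairs $(\phi,t)$ with $t$ transverse to $f_\phi$ form a grid space.
\end{lemma}
\begin{proof}
Transversality survives deleting and repeating cuts. It is an open condition, because the triples $(f,t,x)$ that violate it form a closed set and boxes are locally uniformly bounded.

Let $t$ be transverse to $f$. The zero set $W_F$ of $f$ in an open face $F$ is a smooth hypersurface of $F$. By Sard's theorem, almost every $D$ has the following property: for each $F$ and each set $J$ of directions of $F$, all points of $\prod_{j\in J}D_j$ are regular values of the projection $W_F\to\R^J$. Given $x\in W_F$, let $J$ consist of the directions $j$ of $F$ with $x_j\in D_j$. Then $df$ and the $dx_j$ with $j\in J$ are linearly independent on $T_xF$. Hence $\partial_if(x)\neq0$ for some direction $i\notin J$ of $F$, and $t^D$ is transverse to $f$.
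\end{proof}

\begin{remark}\label{rem.monotone}
If $\sgn\nabla f$ is constant, then $t$ is transverse to $f$ precisely when $f$ vanishes at no vertex. Also, any real function $c$ on the vertices of a strict grid extends to a smooth function $f_c$ that is weakly increasing, weakly decreasing or constant in each variable in which $c$ is. To construct it, convolve the step function given by the nearest vertex with a narrow bump function.
\end{remark}

\begin{lemma}\label{lem.fix}
Let $N$ be invariant. Choose a set $I$ of directions and strict chains $u^i$ of size $n_i$ for $i\in I$. Then the subspace of $N_\n$ on which $t^i=u^i$ for all $i\in I$ includes by an equivalence.
\end{lemma}
\begin{proof}
Since $N_\n$ is open, the homotopy $t^i+\lambda u^i$, for small $\lambda\geq0$, moves any compact family into the part where the $t^i$ with $i\in I$ are strict. It also preserves that part, so we may restrict to it. Choose diffeomorphisms of $\R$ that carry $u^i$ to $t^i$ and depend continuously on $t^i$. They identify this part with the product of the given subspace and a convex set of strict chains.
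\end{proof}

\subsection{Subdivision}

\begin{theorem}\label{thm.subdivision}
Let $N$ be a grid space, and let $O_1,\dots,O_q$ be open sets with $N=N(O_1\cup\dots\cup O_q)$. Then $\bigcup_aN(O_a)\to N$ is a Segal equivalence.
\end{theorem}

We first treat a single cut. For a poset $R$, let $R^{\boxtimes d}$ be the multisimplicial set of $d$-tuples of chains in $R$. Such a tuple $t$ \emph{straddles} $a\in R$ in direction $i$ if $t^i_0<a<t^i_{n_i}$.

\begin{lemma}\label{lem.cut}
Fix $i$, and let $a\in R$ be comparable to every element. Let $X\subset R^{\boxtimes d}$ be a multisimplicial subset that is closed under inserting $a$ into $t^i$ whenever $t$ straddles $a$. Then the inclusion $X'\subset X$ of the tuples that do not straddle $a$ is a Segal equivalence.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.levelwise} we may fix the other chains, and thus assume that $d=1$. The non-degenerate simplices outside $X'$ come in pairs $(\tau,d_k\tau)$, where $\tau$ contains $a$ in an inner position $k$. Every other facet of $\tau$ contains $a$ and is shorter than $\tau$. We can therefore attach the simplices $\tau$ along inner horns, in order of increasing dimension.
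\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.subdivision}]
We use two standard facts about the $\infty$-topos of sheaves on smooth manifolds \cite{ADH}. Equivalences are detected by the stalks at $0\in\R^k$, for $k\geq0$. The constant sheaf functor has a left adjoint $\Pi F=|F(\mathbb A^\bullet)|$, where $\mathbb A^l$ is the affine hull of $\Delta^l$. In particular, $\Pi$ carries the sheaf of continuous maps into a topological space to the singular complex of that space.

Segal objects and Segal equivalences make sense in this $\infty$-topos. Both $\Pi$ and the stalk functors preserve Segal equivalences, since their right adjoints preserve Segal objects. The stalk functors are left exact, so they also preserve Segal objects. Hence they commute with Segal completion, and they jointly detect Segal equivalences. It is thus enough to pass to the sheaves of continuous maps and to prove the theorem on each stalk.

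Let $R$ be the poset of germs at $0$ of continuous functions $\R^k\to\R$. By openness, the stalk of $N$ is the disjoint union, over the germs $\phi$ of maps to $\Phi$, of the multisimplicial sets
\[ X=\{t\in R^{\boxtimes d}:(\phi(0),t(0))\in N\}. \]
The stalk of $\bigcup_aN(O_a)$ consists of the similarly defined subsets $X^s\subset X$.

Take finitely many multisimplices $t$ of $X$. The union of their boxes $|t(0)|$ is compact and is covered by the open sets $\{x:(\phi(0),x)\in O_a\}$. Using a Lebesgue number, choose $D$ so fine that any box in this union that straddles no entry of any $D_i$ lies in one of these open sets. After perturbing $D$, we may also assume that all $t(0)^D$ lie in $N$, and that the entries of $D$ differ from all cuts of the grids $t(0)$. Viewed as constant germs, the entries of $D$ are then comparable to all germs under consideration, and the tuples $t^D$ lie in $X$. Let $X_1\subset X$ be the subset they generate.

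Both $X_1$ and $X_1\cap X^s$ are closed under inserting straddled entries of $D$, and such insertions do not change the box. Apply Lemma \ref{lem.cut} to both, for one entry of $D$ at a time. By the fineness of $D$, we arrive at the same subset in both cases. So $X_1\cap X^s\to X_1$ is a Segal equivalence. The map $X^s\to X$ is a filtered colimit of such maps.
\end{proof}

A finite union of open sets is the homotopy colimit of their intersections \cite[Theorem A.3.1]{HA}. We obtain:

\begin{corollary}\label{cor.descent}
In the situation of Theorem \ref{thm.subdivision}, let $N'$ be the restriction of $N$ to a subspace of $\Phi$. If $N'(O)\to N(O)$ is a Segal equivalence for every intersection $O$ of one or more of the $O_a$, then so is $N'\to N$. \qed
\end{corollary}

\section{Companionships in several directions, and homotopy coherence}

\begin{definition}
For $\sigma\in\Sigma^d$, let $\Cb_\sigma[p]$ be the multisimplicial set of maps $[n_1]\times\dots\times[n_d]\to[p]$ that are weakly increasing, weakly decreasing or constant in each variable, as prescribed by $\sigma$. Let $L_d[p]\subset\Cb_{(+,\dots,+)}[p]$ consist of the maps $v\mapsto\min_ic_i(v_i)$, where the $c_i:[n_i]\to[p]$ are weakly increasing. Both are functors of $[p]\in\Delta$. We put
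\[ \comp_\sigma=\Cb_\sigma[1],\qquad \comp_d=\comp_{(+,\dots,+)},\qquad L_d=L_d[1]. \]
\end{definition}

Note that $L_2$ is the free-living lower triangle of \cite{Ruit}. Let $Q_m\cong[m+1]$ be the poset of monotone maps $[m]\to[1]$. Separating the first variable gives
\[ (\comp_{(+,\sigma)})_m=\Cb_\sigma(Q_m). \]
For $d\geq2$, define $L_d\subset M_d\subset\comp_d$ by $(M_d)_m=L_{d-1}(Q_m)$. A map to $[p]$ lies in $L_{d-1}[p]$ precisely when each superlevel set is empty or a principal up-set. Hence a multisimplex of $M_d$ is a chain $c_0\leq\dots\leq c_m$ of multisimplices of $L_{d-1}$. It lies in $L_d$ precisely when its non-zero members all coincide.

\begin{lemma}\label{lem.extension}
Let $d\geq2$, and let $\eta:L_d\to\P$ be a map to a $d$-uple Segal space. Assume:
\begin{enumerate}
\item[$(*)$] for each $i\geq2$, the top cube of $\eta$ is a companionship unit in the double Segal space obtained by setting all variables other than the first and the $i$-th equal to $1$.
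\end{enumerate}
Then the space of extensions of $\eta$ to $M_d$ is contractible.
\end{lemma}

The proof is given below. With $w=x_2\wedge\dots\wedge x_d$, the extension can be restricted to the cubes $x_1\wedge w$ and $x_1\vee w$. This gives two maps $L_{d-1}\to\P_1$.

\begin{definition}
Every map $L_1\to\P$ is a \emph{$1$-fold unit}. For $d\geq2$, a map $L_d\to\P$ is a \emph{$d$-fold unit} if it satisfies $(*)$ and the two resulting maps $L_{d-1}\to\P_1$ are $(d-1)$-fold units.
\end{definition}

Thus a $2$-fold unit is a companionship unit.

\begin{definition}\label{def.accompanied}
Let $f$ be a vertical arrow of $\P$ and let $\tau\in\Sigma^{d-1}$. For $d=1$, we always call $f$ \emph{$\tau$-accompanied}. For $d\geq2$ and $\tau=(\tau_1,\tau')$, we do so under the following condition.
\begin{itemize}
\item If $\tau_1=0$, then $f$ is $\tau'$-accompanied in $\P_0$.
\item If $\tau_1=+$ (resp.\ $-$), then $f$ has a companion (resp.\ conjoint) in $\P_{\bullet,0,\dots,0,\bullet}$, with a unit and counit that are $\tau'$-accompanied as vertical arrows of $\P_1$.
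\end{itemize}
We call $f$ \emph{accompanied} if it is $\tau$-accompanied for all $\tau$.
\end{definition}

The word is borrowed from a recursive condition on companions in \cite{Loubaton}. The two results of this section are:

\begin{theorem}\label{thm.unit}
For every $d$-uple Segal space $\P$, the map $\map(\comp_d,\P)\to\map(L_d,\P)$ is a monomorphism onto the $d$-fold units.
\end{theorem}

\begin{theorem}\label{thm.arrow}
If $\P$ is vertically locally complete, then $\map(\comp_{(\tau,+)},\P)\to\P_{0,\dots,0,1}$ is a monomorphism onto the $\tau$-accompanied arrows.
\end{theorem}

\subsection{The extension lemma}

The following argument adapts the use of special outer horns in \cite{Ruit}.

\begin{proof}[Proof of Lemma \ref{lem.extension}]
For a $(d-1)$-simplicial set $A$, write $\P^A$ for the Segal space $m\mapsto\map(A,\P_m)$, and $VA$ for the set of vertices of $A$. A map $c:A\to L_{d-1}$ gives an arrow $e_c=\eta(x_1\wedge c)$ of $\P^A$. Call $(A,c)$ \emph{good} if $e_c$ is cocartesian for $\P^A\to\P^{VA}$. Good pairs are closed under homotopy colimits, and $(A,0)$ is good because $e_0$ is an identity.

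Let $\delta:[\n]\to L_{d-1}$ be the indicator function of the last vertex. On every face, it restricts to $\delta$ or to $0$. We claim that $([\n],\delta)$ is good. By the Segal condition we may assume that $[\n]$ is a cube, and the case of a point is trivial. Otherwise, write the cube as the external product of $[1]$, in some direction $i$, with a smaller cube $A'$. Faces of companionship units in the remaining directions are again units. So $(*)$ and Theorem \ref{thm.ruit}(3) show that $e_\delta$ is cocartesian for $\P^{[\n]}\to\P^{A'}\times\P^{A'}$. Its image is $(e_0,e_\delta)$, and the claim follows by induction.

It follows that $(\partial[\n],\delta)$ is good as well. For $\n\neq0$, the boundary contains all vertices, and we conclude that $e_\delta$ is cocartesian for $\P^{[\n]}\to\P^{\partial[\n]}$.

The non-degenerate multisimplices of $M_d$ outside $L_d$ come in pairs
\[ (0<c_0<\dots<c_m),\qquad(c_0<\dots<c_m), \]
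where $m\geq1$ and the $c_j$ have some size $\n\neq0$. Here $c_0=\delta$. Indeed, if the least vertex in the support of $c_0$ had $i$-th coordinate below $n_i$, then so would that of each $c_j$, and the chain would be degenerate in direction $i$. Order the pairs lexicographically by $(\sum_i n_i,m)$. All facets of the first member, other than the second member, then lie in $L_d$ or are generated by earlier pairs. Thus each pair is attached by a pushout of
\[ \Lambda^0[m+1]\boxtimes[\n]\;\cup\;[m+1]\boxtimes\partial[\n]\longrightarrow[m+1]\boxtimes[\n]. \]
The first edge is sent to $e_\delta$, so each step has a contractible space of extensions.
\end{proof}

\subsection{Proofs of the coherence results}

\begin{proposition}\label{prop.spine}
Let $G$ be $\Cb_\sigma$ or $L_d$. For $p\geq1$, the spine of $[p]$ induces a Segal equivalence
\[ G[1]\cup_{G[0]}\dots\cup_{G[0]}G[1]\longrightarrow G[p]. \]
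\end{proposition}
\begin{proof}
Put $H=\{\frac12,\dots,p-\frac12\}$, and let $\kappa:\R\setminus H\to[p]$ select the nearest element. For $G=\Cb_\sigma$, let $\Phi$ be the space of smooth functions with $\sgn\nabla f\equiv\sigma$. For $G=L_d$, let $\Phi$ consist of the single function $\min(x_1,\dots,x_d)$. Let $N$ be the space of pairs $(f,t)$ such that $f(t_v)\notin H$ for all $v$. We claim that $N$ is a grid space, and that the locally constant map
\[ N\to G[p],\qquad(f,t)\mapsto(v\mapsto\kappa f(t_v)), \]
has contractible fibres.

For $\Cb_\sigma$, the first claim is Lemma \ref{lem.transverse} for the function $\prod_{h\in H}(f-h)$. For the second we may fix a strict grid, by Lemma \ref{lem.fix}. The fibre over $c$ is then convex, and it contains $f_c+\varepsilon\sum_i\sigma_ix_i$ for small $\varepsilon>0$.

For $L_d$, cuts outside $H$ can always be inserted. Indeed, if a new vertex had its minimum in $H$, this would be attained at an old cut. Raising the other coordinates to their last cuts would give an old vertex with the same minimum. Next, let $c$ have maximum $q$, and put $c_i(j)=c(n_1,\dots,j,\dots,n_d)$. Moving all cuts above $q$ linearly down to $q$ deforms the fibre over $c$ onto the non-empty convex set given by $t^i_j\leq q$ and $\kappa(t^i_j)=c_i(j)$.

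Finally, for $1\leq j\leq p$, let $O_j$ consist of the pairs $(f,x)$ such that $f(x)$ lies in the open interval $\kappa^{-1}\{j-1,j\}\cup\{j-\frac12\}$. The extrema of $f$ on a box are attained at vertices, so $N(O_j)$ is the preimage of $G\{j-1,j\}$. Now apply Theorem \ref{thm.subdivision}.
\end{proof}

\begin{lemma}\label{lem.step}
Let $G\subset G'$ be functors as in Proposition \ref{prop.spine}, in $d-1$ directions. Suppose that $\map(G'[1],\P_k)\to\map(G[1],\P_k)$ is a monomorphism for all $k$. Then so is
\[ \map(G'(Q_\bullet),\P)\to\map(G(Q_\bullet),\P). \]
A map $\phi$ lies in the image if and only if the two maps $G[1]\to G(Q_1)\to\P_1$ given by the spine of $Q_1\cong[2]$ extend to $G'[1]$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop.spine} and Lemma \ref{lem.levelwise}, the map is a monomorphism. Moreover, $\phi$ extends if and only if, for each $m$ and each spine edge of $Q_m$, the resulting map $G[1]\to\P_m$ extends. Suppose that this holds for $m=1$. The case $m=0$ follows by taking a face. For $m\geq2$, use $\P_m\simeq\P_1\times_{\P_0}\dots\times_{\P_0}\P_1$. Consecutive elements of $Q_m$ differ at a single element of $[m]$. So each component $G[1]\to\P_1$ is constant or is one of the two given maps. The space of extensions is therefore a fibre product of contractible spaces.
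\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.unit}]
We induct on $d$, starting from $L_1=\comp_1$. Condition $(*)$ is necessary for an extension, because it holds in $\comp_d$, with counits $(x_1\vee x_i)\wedge\bigwedge_{k\neq1,i}x_k$. If it holds, then there is a unique extension to $M_d=L_{d-1}(Q_\bullet)$ by Lemma \ref{lem.extension}. Conclude by Lemma \ref{lem.step} for $L_{d-1}\subset\Cb_{(+,\dots,+)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.arrow}]
We induct on $d$, the case $d=1$ being trivial. If $\tau_1=0$, then maps from $\comp_{(\tau,+)}$ to $\P$ are maps from $\comp_{(\tau',+)}$ to $\P_0$. Otherwise we may assume that $\tau_1=+$, by reversing the first direction. Consider the inclusions
\[ \comp_{(0,0,\dots,0,+)}\subset\comp_{(+,0,\dots,0,+)}\subset\comp_{(+,\tau',+)}. \]
By Theorem \ref{thm.ruit}(2), an arrow $f$ extends along the first one if and only if it has a companion, and the extension $\phi$ is then unique. By Lemma \ref{lem.step}, $\phi$ extends along the second one if and only if its unit and counit are $\tau'$-accompanied, and again uniquely. Finally, any unit and counit for $f$ are equivalent to those of $\phi$. This follows from Theorem \ref{thm.ruit}(1), the uniqueness of $\phi$, and the uniqueness of counits.
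\end{proof}

\section{Systems of companionships and conjunctions}

If $\sigma\leq\tau$, then $\comp_\sigma\subset\comp_\tau$. Note that $\comp_0$ consists of two objects.

\begin{definition}
Let $C_\P$ be the presheaf $\sigma\mapsto\map(\comp_\sigma,\P)$ on $\Sigma^d$. For a presheaf of spaces $K$ on $\Sigma^d$, a \emph{system of shape $K$} in $\P$ is a map $K\to C_\P$. The \emph{free-living system of shape $K$} is the $d$-uple Segal space that corepresents these.
\end{definition}

\begin{example}\label{ex.graph}
The non-zero elements of $\Sigma^2$ are the vertices and edges of a $4$-cycle. So a set-valued $K$ with $K(0)=*$ is a graph over this cycle. A system of this shape consists of two objects, an arrow between them for each vertex, and a coherent companionship or conjunction for each edge. The four kinds of vertices record the direction of the arrow and which object is its source.
\end{example}

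\begin{definition}
A \emph{signed space} is a topological space $B$ with a continuous map $s:B\to\Sigma^d$. Its \emph{shape} $K_B$ is the presheaf of open subspaces $B_\sigma=\{b:s(b)\geq\sigma\}$.
\end{definition}

\begin{remark}
Every presheaf $K$ is the shape of a signed space. Let $p:E\to\Sigma^d$ be a right fibration of simplicial sets classified by $K$. Put $B=|E|$, and let $s$ send each open simplex to the image of its last vertex. Then $B_\sigma$ deformation retracts onto $|p^{-1}(\Sigma^d_{\geq\sigma})|\simeq\colim_{\tau\geq\sigma}K(\tau)\simeq K(\sigma)$, and the inclusion of this retract is natural in $\sigma$.
\end{remark}

\begin{construction}
A \emph{$B$-field} is a pair $(f,\ell)$ of a smooth function $f:\R^d\to\R$ and a continuous \emph{label} $\ell:\R^d\to B$ with $s\ell=\sgn\nabla f$. Let $\Phi_B$ be the space of $B$-fields. We define
\[ \Hyp(B)=\{(f,\ell,t)\in\Phi_B\times T:\ t\text{ is transverse to }f\}. \]
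Fields can be precomposed with products of smooth maps $\R\to\R$ that have positive derivative. So $\Hyp(B)$ is an invariant grid space. For a strict grid $t$ of size $\n$, we write $\Hyp(B)_t\subset\Phi_B$ for the fibre over $t$. It is equivalent to $\Hyp(B)_\n$ by Lemma \ref{lem.fix}.
\end{construction}

\begin{theorem}\label{thm.main}
For every signed space $B$ and every $d$-uple Segal space $\P$, there is an equivalence $\map(\Hyp(B),\P)\simeq\map(K_B,C_\P)$, natural in $B$ and $\P$.
\end{theorem}

\subsection{Fields with constant label}

Let $\Phi^c_B\subset\Phi_B$ and $\Hyp^c(B)\subset\Hyp(B)$ be the subspaces on which $\ell$ is constant.

\begin{proposition}\label{prop.constant}
There is a natural equivalence $\map(\Hyp^c(B),\P)\simeq\map(K_B,C_\P)$.
\end{proposition}
\begin{proof}
Let $U(B)_\n$ be the space of pairs $(c,b)$ with $b\in B$ and $c\in(\comp_{s(b)})_\n$, where $c$ is a discrete coordinate. If $c$ lies in some $\comp_\sigma$, then it lies in $\comp_\sigma$ exactly for $\sigma\geq\sigma(c)$, where $\sigma(c)$ is supported on the variables on which $c$ depends. So the functor $\sigma\mapsto(\comp_\sigma)_\n$ is a coproduct of corepresentable functors, and $U(B)_\n=\coprod_cB_{\sigma(c)}$. By the Yoneda lemma, the natural map from the homotopy coend $\int^\sigma B_\sigma\times\comp_\sigma$ to $U(B)$ is an equivalence. Thus $\map(U(B),\P)\simeq\map(K_B,C_\P)$.

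Define $\Hyp^c(B)\to U(B)$ by $(f,b,t)\mapsto(c,b)$, where $c(v)=1$ if and only if $f(t_v)>0$. We show that this is a level-wise equivalence. Fix $c$ and, by Lemma \ref{lem.fix}, a strict grid. The lifts of any map $\beta:Z\to B_{\sigma(c)}$ form a convex set, so it suffices to find a lift when $Z$ is a disk. Choose continuous functions $a_i:Z\to\R$ with $\sgn a_i=s_i\beta$, for instance by using distance functions. By Remark \ref{rem.monotone}, the family $f_c-\frac12+\varepsilon\sum_ia_i(z)x_i$ is a lift for small $\varepsilon>0$.
\end{proof}

\subsection{Proof of the main theorem}

It remains to see that $\Hyp^c(B)\to\Hyp(B)$ is a Segal equivalence. Locally, a hypersurface is the graph of a function. The cuts in the direction of this graph meet it in disjoint hypersurfaces of one dimension less, and this allows an induction on $d$. We use the following open subsets of $\Phi_B\times\R^d$:
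\[ O^\times=\{(f,\ell,x):f(x)\neq0\},\qquad O_\sigma=\{(f,\ell,x):\ell(x)\in B_\sigma\}. \]

\begin{lemma}\label{lem.empty}
The map $\Hyp^c(B)(O^\times)\to\Hyp(B)(O^\times)$ is a level-wise equivalence.
\end{lemma}
\begin{proof}
Fix a strict grid. Both sides split according to the sign of $f$ on its box, and we treat the positive part. Adding a large constant moves any compact family of fields into this part. So the map is equivalent to $\Phi^c_B\to\Phi_B$. Now use the rescaling familiar from scanning arguments (see \cite{GRW}):
\[ x\mapsto\Big(f(0)+\frac{f(\lambda x)-f(0)}{\lambda},\ \ell(\lambda x)\Big). \]
At $\lambda=0$, this extends continuously by an affine function with constant label. It deforms $\Phi_B$ into $\Phi^c_B$ while preserving the latter.
\end{proof}

An \emph{$\varepsilon$-shrinking} for a grid $t$ is a product $\rho$ of smooth maps $\R\to\R$ with positive derivative, which is the identity near $|t|$ and has image in the $\varepsilon$-neighbourhood of $|t|$.

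\begin{lemma}\label{lem.shrink}
The inclusion $\Hyp(B_\sigma)\to\Hyp(B)(O_\sigma)$ is a level-wise equivalence, and so is its restriction over $O^\times$. For $\Hyp^c$, the corresponding inclusions are equalities.
\end{lemma}
\begin{proof}
Fix a strict grid $t$. A compact family of labels that carry $|t|$ into $B_\sigma$ carries some $\varepsilon$-neighbourhood of $|t|$ into $B_\sigma$. Let $\rho$ be an $\varepsilon$-shrinking. Precomposition with $\rho_\lambda$ moves the family into $\Hyp(B_\sigma)_t$, preserves that subspace, and changes nothing near $|t|$. The last claim is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We show that $\Hyp^c(B)\to\Hyp(B)$ is a Segal equivalence for all $B$, by induction on $d$. For $d=0$ the two sides are equal.

At each point in the box of a transverse grid, $f$ or one of its partial derivatives is non-zero. So Corollary \ref{cor.descent} applies to $O^\times$ and the $O_\sigma$ with $\sigma\neq0$. The non-empty intersections are of the form $O^\times$, $O^\times\cap O_\sigma$ or $O_\sigma$. By Lemmas \ref{lem.empty} and \ref{lem.shrink}, it suffices to treat $B=B_\sigma$ with $\sigma\neq0$. After permuting and reversing directions, we may therefore assume that $\partial_df>0$ for all fields.

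Fix the last simplicial degree $m$, as Lemma \ref{lem.levelwise} allows, and fix $t^d=(0,1,\dots,m)$, as Lemma \ref{lem.fix} allows. Write $x=(y,x_d)$ and $f_j=f(-,j)$, so that $f_0<\dots<f_m$. Then $\Hyp(B)$ is replaced by the space $N$ of triples $(f,\ell,\bar t)$, where $\bar t$ is a grid in $\R^{d-1}$ transverse to every $f_j$. The zero sets of the $f_j$ are disjoint, so this is the grid space of Lemma \ref{lem.transverse} for $\prod_jf_j$. We must show that its restriction $N^c$ to $\Phi^c_B$ includes by a Segal equivalence.

Cover $\Phi_B\times\R^{d-1}$ by the open sets
\[ V_j=\{(f,\ell,y):f_{j-1}(y)<0<f_{j+1}(y)\},\qquad0\leq j\leq m, \]
where the conditions on $f_{-1}$ and $f_{m+1}$ are omitted. Only consecutive members meet, and $V_j\cap V_{j+1}$ is the part of $V_j$ where $f_j<0$. Let $\bar B$ be the space $B$, signed by its first $d-1$ signs. Restriction to $x_d=j$ gives a commutative square
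\[
\begin{tikzcd}
N^c(V_j)\ar[r]\ar[d] & N(V_j)\ar[d]\\ \Hyp^c(\bar B)\ar[r] & \Hyp(\bar B).
\end{tikzcd}
\]
We claim that the vertical maps are level-wise equivalences.

Let $N_j\supset N(V_j)$ be the space of triples for which $\bar t$ is only required to be transverse to $f_j$. Adding $a(x_d-j)$ to $f$, for $a\geq0$, preserves both spaces. For large $a$, it moves a given compact family into $N(V_j)$. So $N(V_j)\to N_j$ is an equivalence. The restriction $N_j\to\Hyp(\bar B)$ has the section that sends a field $(g,k)$ to $(g(y)+x_d-j,\,k(y))$. The fields
\[ \Big(f\big(y,j+\lambda(x_d-j)\big)+(1-\lambda)(x_d-j),\ \ \ell\big(y,j+\lambda(x_d-j)\big)\Big) \]
give a deformation retraction onto this section. All these constructions preserve constant labels, which proves the claim.

By induction, the bottom map of the square is a Segal equivalence, and hence so is the top map. The homotopies do not change $f_j$. So they also identify $N^c(V_j\cap V_{j+1})\to N(V_j\cap V_{j+1})$ with the negative part of the equivalence of Lemma \ref{lem.empty} for $\bar B$. Corollary \ref{cor.descent} now completes the induction, and Proposition \ref{prop.constant} gives the theorem.
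\end{proof}

\subsection{Uniqueness of systems}

Let $\P$ be locally complete and let $0\neq\sigma\leq\tau$. Choose a signed basis vector $\pm e_i\leq\sigma$. By Theorem \ref{thm.arrow}, both $C_\P(\tau)$ and $C_\P(\sigma)$ map to $C_\P(\pm e_i)$ by monomorphisms. Hence
\begin{equation}\label{eq.mono}
C_\P(\tau)\to C_\P(\sigma)\ \text{ is a monomorphism.}
\end{equation}
This determines exactly which systems share the uniqueness property of a single companionship.

\begin{proposition}
Let $K$ be a presheaf on $\Sigma^d\setminus\{0\}$, and let $k\in K(\sigma)$. Evaluation at $k$ gives a monomorphism $\map(K,C_\P|_{\Sigma^d\setminus\{0\}})\to C_\P(\sigma)$ for all locally complete $\P$ if and only if $\colim K$ is contractible.
\end{proposition}
\begin{proof}
The space of paths between two maps $K\to C_\P$ is the limit, over the elements of $K$, of the spaces of paths between their values. By \eqref{eq.mono}, all transition maps are equivalences. If $\colim K$ is contractible, the limit therefore agrees with its term at $k$.

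Conversely, let $\P$ be constant with value $X=\colim K$. By Theorem \ref{thm.arrow}, $C_\P$ is constant with value $X$ away from $0$. The map in question is then the evaluation $\map(X,X)\to X$. If it is a monomorphism, then $\id_X$ is homotopic to a constant map.
\end{proof}

\section{Application: free-living objects}

We consider three families of signed spaces.
\begin{enumerate}
\item[(a)] $B=\Sigma^{d-1}\times\{+\}$. Here $\Hyp(B)=\cc_d$.
\item[(b)] $B=Y^\triangleleft$, where $\theta:Y\to S^{d-1}$ is a Hurewicz fibration and $Y$ is a metrizable absolute neighbourhood retract. Every space over $S^{d-1}$ has such a model. The space $Y^\triangleleft$ is obtained by adding to the open subspace $Y$ a point of sign $0$ whose only neighbourhood is the whole space. On $Y$, we take $s=\sgn\theta$.
\item[(c)] $d=2$, and $B$ is the poset of elements of a graph $K$ as in Example \ref{ex.graph}. Each component of $B_\sigma$ has a least element, so $K_B\simeq K$.
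\end{enumerate}

\begin{theorem}\label{thm.segal}
In each of these cases, $\Hyp(B)$ is a $d$-uple Segal space. It is therefore the free-living system of shape $K_B$. In case (b), $\Hyp(B)_t$ is equivalent to the space of functions $f$ transverse to $t$, together with a lift along $\theta$ of the Gauss map $\nabla f/|\nabla f|$ on the hypersurface $f^{-1}(0)\cap|t|$.
\end{theorem}

We first draw the consequences, and then give the proof.

\subsection{Companions and conjoints in all directions}

\begin{theorem}\label{thm.cc}
If $\P$ is vertically locally complete, then $\map(\cc_d,\P)\to\P_{0,\dots,0,1}$ is a monomorphism onto the accompanied arrows. The object $\cc_2$ is level-wise discrete. For $d\geq3$, the space $(\cc_d)_{1,\dots,1,0}$ has $\mathbb{RP}^{d-2}$ as a homotopy retract.
\end{theorem}

For a strict grid $t$, let $R_m(t)$ be the space of tuples $f_0<\dots<f_m$ of smooth functions on $|t|$ that are all transverse to $t$.

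\begin{lemma}\label{lem.model}
Let $t=(\bar t,u)$ be strict, with $u=(u_0<\dots<u_m)$. The restriction maps $\Hyp(\Sigma^d)_t\to R_0(t)$ and $(\cc_d)_t\to R_m(\bar t)$, the latter given by $f_j=f(-,u_j)$, are homotopy equivalences.
\end{lemma}
\begin{proof}
Both maps have convex fibres, so it suffices to give continuous sections. For the first, use a continuous linear extension operator \cite{Seeley}. For the second, apply such an operator to $f_0$ and to the logarithms of $g_j=f_j-f_{j-1}$. Put $a=(1+\sum_j(u_j-u_{j-1})/g_j)^{-1}$. Let $\chi_j$ be smooth and weakly increasing, equal to $0$ up to $u_{j-1}$ and to $1$ from $u_j$ on. Then
\[ f=f_0+a\,(x_d-u_0)+\sum_j\chi_j(x_d)\big(g_j-a\,(u_j-u_{j-1})\big) \]
has $\partial_df>0$ and the required restrictions.
\end{proof}

We also need a form of the isotopy extension theorem.

\begin{lemma}\label{lem.isotopy}
Let $f\in R_0(t)$. For $g$ near $f$, there are a diffeomorphism $\psi_g$ of $|t|$ that preserves all open faces and a positive smooth function $a_g$, both continuous in $g$, with $g\psi_g=a_gf$. Consequently, the zero sets and the positive sets of functions form fibre bundles over $R_0(t)$, and each projection $R_m(t)\to R_0(t)$ is a fibre bundle.
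\end{lemma}
\begin{proof}
The vector field $\sum_i\prod_j(x_i-t^i_j)^2\,(\partial_if)\,\partial_i$ is tangent to all faces. The derivative of $f$ along it is positive on $W=f^{-1}(0)$. Its flow identifies a neighbourhood of $W$ with $W\times[-\varepsilon,\varepsilon]$. For $g$ near $f$, the zero set of $g$ is the graph of a small function $u_g$ on $W$. Put $\psi_g(w,r)=(w,r+\chi(r)u_g(w))$, where $\chi$ is a bump function with $\chi(0)=1$. Then $g\psi_g$ and $f$ have the same signs and the same regular zero set. Their quotient is thus smooth, positive and continuous in $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cc}]
In case (a), $B_\sigma$ is empty if $\sigma_d=-$. Otherwise it has a least element and is contractible. So Theorem \ref{thm.main} and cofinality give
\[ \map(\cc_d,\P)\simeq\lim_{\tau\in(\Sigma^{d-1})^{\mathrm{op}}}C_\P(\tau,+). \]
Taking fibres over a vertical arrow, the first claim follows from Theorem \ref{thm.arrow}.

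For the other claims we use Lemma \ref{lem.model}. Let $\bar t$ be one-dimensional. Recording the zeros of the $f_j$ maps each component of $R_m(\bar t)$ to a convex set of configurations, with convex fibres and a section. So the components are contractible.

For $d\geq3$, take the component of $R_0(\bar t)$ of a function that is positive exactly on two balls with disjoint closures in the interior of the cube. By Lemma \ref{lem.isotopy}, marking one point in each component of the positive set does not change its homotopy type. The direction of the line through the two points defines a map to $\mathbb{RP}^{d-2}$. Placing two small bumps symmetrically about the centre of the cube gives a section.
\end{proof}

Since spheres of dimension at least two have infinitely many non-zero homotopy groups, Theorem \ref{C} follows from Theorems \ref{thm.segal} and \ref{thm.cc}.

\subsection{Iterated companions and conjoints}

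Let $\P$ be locally complete. Definition \ref{def.accompanied} applies to arrows in any direction $i$, after a permutation. By Theorem \ref{thm.arrow}, such an arrow is accompanied if and only if it extends to $\comp_\tau$ for all $\tau\geq e_i$. We call it \emph{fully accompanied} if it is accompanied, and so is every arrow obtained from it by repeatedly taking companions and conjoints in arbitrary directions.

\begin{theorem}\label{thm.iterated}
Let $x,y$ be objects of a locally complete $\P$. There is a space $A_\P(x,y)$ over $S^{d-1}$ whose fibre over $e_i$ is the space of fully accompanied arrows $x\to y$ in direction $i$, such that
\[ \map(\Hyp(Y^\triangleleft),\P)_{(x,y)}\simeq\map_{/S^{d-1}}(Y,A_\P(x,y)). \]
In particular, let $Y$ be the space of paths starting at $e_d$, so that $\Hyp(Y^\triangleleft)$ consists of framed hypersurfaces. Then $\map(\Hyp(Y^\triangleleft),\P)\to\P_{0,\dots,0,1}$ is a monomorphism onto the fully accompanied arrows.
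\end{theorem}
\begin{proof}
Let $C$ be the fibre of $C_\P$ over $(x,y)\in C_\P(0)$, viewed as a presheaf on $\Sigma^d\setminus\{0\}$. The arrows underlying a point of $C(\sigma)$ are companions or conjoints of one another. So if one of them is fully accompanied, then all are. Let $A\subset C$ consist of such points. Its restriction maps are monomorphisms by \eqref{eq.mono}. They are surjective by Theorem \ref{thm.arrow}: extend one underlying arrow, and use uniqueness. Here we identify $\comp_\sigma$ with $\comp_{-\sigma}$ by exchanging $0$ and $1$. Thus $A$ is locally constant.

Conversely, any map from a locally constant presheaf to $C$ lands in $A$. Indeed, each arrow in its image extends, within the image, to all $\comp_\tau$ that contain it. So these arrows are accompanied, and they are closed under taking companions and conjoints.

For $\sigma\neq0$, the sets $S_\sigma=\{u\in S^{d-1}:\sgn u\geq\sigma\}$ are the non-empty intersections of the open coordinate hemispheres, and they are contractible. By descent, $Z\mapsto(\sigma\mapsto Z\times_{S^{d-1}}S_\sigma)$ is an equivalence from spaces over $S^{d-1}$ to locally constant presheaves on $\Sigma^d\setminus\{0\}$. It sends $Y$ to the restriction of $K_{Y^\triangleleft}$. Let $A_\P(x,y)$ correspond to $A$. Since $K_{Y^\triangleleft}(0)=Y^\triangleleft$ is contractible, the result follows from Theorem \ref{thm.main}.
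\end{proof}

\subsection{Proof of the Segal conditions}

Let $t$ be strict, and divide it along an inner cut $x_i=a$ into grids $t'$ and $t''$ that meet in $t^0$. By Lemma \ref{lem.fix}, we have to show that
\begin{equation}\label{eq.square}
\begin{tikzcd}
\Hyp(B)_t\ar[r]\ar[d] & \Hyp(B)_{t''}\ar[d]\\ \Hyp(B)_{t'}\ar[r] & \Hyp(B)_{t^0}
\end{tikzcd}
\end{equation}
is homotopy cartesian.

\begin{lemma}\label{lem.glue}
The analogous square for $R_m$ is homotopy cartesian.
\end{lemma}
\begin{proof}
Let $\rho$ be a smooth homeomorphism of the $i$-th axis that fixes the cuts, has positive derivative away from $a$, and has all derivatives zero at $a$. Precomposition with $\rho_\lambda$ preserves transversality. It deforms the strict pullback into $R_m(t)$, and it shows that the two are homotopy equivalent.

It remains to see that $R_m(t'')\to R_m(t^0)$ is a Serre fibration, where $t''$ lies in $x_i\geq a$. Let $F_z$ be a compact family in the source, and let $g_{z,\lambda}$ be a homotopy starting at its restriction. Choose a smooth partition of unity $\chi_0,\dots,\chi_q$ on $[0,\infty)$ in which only consecutive members overlap, with $\chi_q(0)=1$ and with $\chi_0=1$ on $[1,\infty)$. Put
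\[ F_{z,\lambda}=F_z-g_{z,0}+\sum_k\chi_k\Big(\frac{x_i-a}{\varepsilon}\Big)\,g_{z,\lambda k/q}. \]
This starts at $F_z$, restricts to $g_{z,\lambda}$, and equals $F_z$ for $x_i\geq a+\varepsilon$. For $q$ large and $\varepsilon$ small, each of its slices with $x_i\leq a+\varepsilon$ is $C^1$-close to a member of the compact family $g$. These slices thus lie in $R_m(t^0)$, and so $F_{z,\lambda}\in R_m(t'')$.
\end{proof}

In cases (b) and (c), there is a single point of sign $0$, and its only neighbourhood is $B$. So a label is the same as a continuous label on the open set of regular points of $f$. The next construction shows that only its germ along the hypersurface matters.

\begin{construction}\label{con.squash}
Let $f$ be a family of functions over $\Delta^l$ that is transverse to a strict grid $t$, with zero set $W_f\subset\Delta^l\times|t|$. Suppose that compatible labels $\ell$ are given on a neighbourhood $V$ of $W_f$ in $\Delta^l\times\R^d$, and at all regular points over $\partial\Delta^l$. Choose $\varepsilon>0$ so that $V$ contains all $(z,x)$ with $\mathrm{dist}(x,|t|)\leq\varepsilon$ and $|f_z(x)|\leq\varepsilon$. Let $\rho$ be an $\varepsilon$-shrinking. Let $h:\R\to\R$ be smooth and weakly increasing, the identity near $0$, and locally constant outside $[-\varepsilon,\varepsilon]$. Consider the homotopy $h_\lambda f\rho_\lambda$, labelled by $\ell\rho_\lambda$ at the regular points where this is defined. It is stationary near $W_f$, and it preserves signs on $|t|$. It consists of fields over $\partial\Delta^l$, and it ends at a family of fields over all of $\Delta^l$.
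\end{construction}

\begin{proof}[Proof of Theorem \ref{thm.segal}]
\emph{Case (a).} Use Lemma \ref{lem.model}. For $i<d$, apply Lemma \ref{lem.glue}. For $i=d$, we have $R_{m'+m''}(\bar t)=R_{m'}(\bar t)\times_{R_0(\bar t)}R_{m''}(\bar t)$. This is a homotopy pullback by Lemma \ref{lem.isotopy}.

\emph{Case (b).} Since $S^{d-1}$ is metric, $\theta$ has a path lifting function that lifts constant paths to constant paths \cite{Hurewicz}. Wherever $\theta\ell$ and $\gamma_f=\nabla f/|\nabla f|$ are not antipodal, we can \emph{straighten} $\ell$ to a lift of $\gamma_f$, by lifting the shortest geodesic between them. This deforms $\Hyp(B)_t$ onto the subspace $E_t$ of fields with $\theta\ell=\gamma_f$ at all regular points.

Let $X_t$ be the simplicial set whose $l$-simplices are families $f:\Delta^l\to\Hyp(\Sigma^d)_t$ with a lift $\ell:W_f\to Y$ of $\gamma_f$. This is the space described in the theorem. By Lemma \ref{lem.isotopy}, $W_f\to\Delta^l$ is a trivial bundle. Hence $X_t\to\Sing\Hyp(\Sigma^d)_t$ is a Kan fibration, whose fibre over $f$ is the space of lifts of $\gamma_f$ on $W_f$. The base satisfies \eqref{eq.square}, by Lemmas \ref{lem.model} and \ref{lem.glue}. So do the fibres, because $W_f$ is the union of two manifolds with corners along a common face. Thus $X$ satisfies \eqref{eq.square}.

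It remains to see that the restriction $\Sing E_t\to X_t$ is an equivalence. Take a simplex $(f,\ell)$ of $X_t$ with a lift over $\partial\Delta^l$. Then $\ell$ is defined on a closed subset of the space of regular points in $\Delta^l\times\R^d$. As $Y$ is an absolute neighbourhood retract, $\ell$ extends to a neighbourhood. On a smaller neighbourhood we can straighten it, which does not change the given values. Now apply Construction \ref{con.squash}, straightening the labels at every time. This deforms the lifting problem into one that has a solution.

\emph{Case (c).} For $b\in B$ and $\sigma\leq s(b)$, there is a unique $b|\sigma\leq b$ of sign $\sigma$, and it depends monotonically on $(b,\sigma)$. By restricting labels in this way, we can precompose fields with products of smooth \emph{weakly} increasing maps.

By symmetry, let $i=1$. A field transverse to $t^0$ has finitely many zeros on the segment $|t^0|$, and $\partial_2f\neq0$ at each of them. Its \emph{trace} consists of the signs of $f$ at the vertices of $t^0$ and, for each interval of $t^0$, the sequence of labels $\ell|(0,\sgn\partial_2f)$ at the zeros in that interval. The trace is locally constant, so we may restrict \eqref{eq.square} to fields with a fixed trace. Choose points $p_k=(a,y_k)$ in the pattern of this trace. Call a family over $\Delta^l$ \emph{standard} if its zeros on $|t^0|$ are the $p_k$, and $f=\pm(x_2-y_k)$ near $\Delta^l\times\{p_k\}$. The sign and the label there are determined by the trace. For $u\in\{t,t',t'',t^0\}$, let $S_u$ be the Kan complex of standard families that are transverse to $u$.

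We claim that $S_u$ includes into all families of the given trace by an equivalence. Take a family that is standard over $\partial\Delta^l$. Choose increasing diffeomorphisms $\beta_z$ of $\R$, continuous in $z$, that fix the cuts $t^2$, send $y_k$ to the $k$-th zero, and satisfy $f_z(a,\beta_z(y))=\pm(y-y_k)$ near $y_k$. Over $\partial\Delta^l$ they are necessarily the identity near $y_k$. Choose a smooth weakly increasing $\alpha:\R\to\R$ that fixes the cuts $t^1$, is constant near $a$, and has $\alpha'>0$ wherever $\alpha\neq a$. Precomposition with $(\alpha\times\beta_z)_\lambda$ preserves transversality. It stays standard over $\partial\Delta^l$ and ends at a standard family. This proves the claim.

Next, let $G_u$ be the Kan complex of germs of standard families. An $l$-simplex consists of a closed set $W\subset\Delta^l\times|u|$, a locally constant sign on its complement, and a germ along $W$ of a standard transverse family of fields, whose zeros and signs on the box are the given ones. We require the fixed trace. The map $S_u\to G_u$ is an equivalence. Indeed, take a simplex of $G_u$ with a lift over $\partial\Delta^l$. A partition of unity gives a global family of functions with the prescribed germ, signs and restriction to $\partial\Delta^l$. Construction \ref{con.squash} then solves the lifting problem up to homotopy.

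Finally, $G_{t^0}$ is a point. Standard germs on the two halves agree near the points $p_k$, and so they glue uniquely. Hence $G_t=G_{t'}\times G_{t''}$, and \eqref{eq.square} is homotopy cartesian.
\end{proof}

\begin{example}\label{ex.nonsegal}
Case (c) does not extend to $d=3$. Let $Y_i=\{\sigma\in\Sigma^3\setminus\{0\}:\sigma_i=0\}$, and let $B$ be the poset obtained by adding a least element to $Y_1\sqcup Y_3$. A component of a hypersurface with label in $Y_i$ is a union of segments parallel to the $i$-th axis.

Consider a cube that contains two tubes parallel to the third axis, and one tube parallel to the first axis that lies between them in the coordinate $x_2$. It is defined by adding three bump functions to $-1$. Disjoint tubes of the two kinds have disjoint projections to the $x_2$-axis. So throughout the component of this cube, the middle tube orders the other two.

Stack two such cubes in the third direction. In $\Hyp(B)_{t^0}$ there is a path between their common faces that exchanges the two circles: remove the middle bump of the first cube, rotate the other two bumps, and insert the middle bump of the second cube. This gives a point of the homotopy pullback in \eqref{eq.square} at which the two orders disagree, and they disagree on its whole component. For a field in $\Hyp(B)_t$, both orders are given by the coordinate $x_2$, so they agree. Hence $\Hyp(B)$ is not a triple Segal space.
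\end{example}

\end{document}
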